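\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{propo}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Ion}{\mathcal I_{ion}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\mc}{\mathsf c}

\title{\textbf{On the Three-Dimensional Nonlinear Bidomain Equations\\ with Moving Extracellular Controls}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact controllability to trajectories for the bidomain equations in up to three dimensions, with unequal anisotropy and a real analytic ionic model having any number of cellular variables. The only control is an extracellular current with zero total charge and moving support. We first prove an observability inequality for the adjoint of the linearized system. It leads to necessary and sufficient conditions for local exact controllability with linear cost. One of these conditions fails at rest in homogeneous tissue, and we show how the nonlinearity restores controllability. We then deduce global results for an array of electrodes fired one at a time. With FitzHugh--Nagumo or Rogers--McCulloch kinetics, every state can be steered to every trajectory in any time. With Hodgkin--Huxley kinetics, every state can be brought exactly to rest in finite time.
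\end{abstract}

\noindent{\bf Keywords:} exact controllability to trajectories, bidomain equations, moving controls, extracellular stimulation, Hodgkin--Huxley model, Carleman inequality.

\section{Introduction}

This paper asks whether the electrical state of heart muscle can be steered exactly by currents injected into the extracellular space. We work with the \emph{bidomain model}, the standard description of pacing and defibrillation. We recall the model, state our results, and compare them with earlier work at the end of the section.

The tissue $\Om\subset\R^N$, $N\le3$, is viewed as two superposed conductors, the intracellular and extracellular media. They have potentials $u_i,u_e$ and conductivity tensors $\sigma_i,\sigma_e$. The membrane between them carries the voltage $v=u_i-u_e$. The current through it depends on $v$ and on a vector $w\in\R^m$, $m\ge1$, of \emph{cellular variables}, such as gates and concentrations, which do not diffuse. With unit capacitance the equations are
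\begin{equation}\label{bi}
\left\{\begin{array}{ll}
v_t+p(x)\Ion(v,w)-\nabla\cdot(\sigma_i\nabla u_i)=0&\text{in }\Om\times(0,T),\\[2pt]
v_t+p(x)\Ion(v,w)+\nabla\cdot(\sigma_e\nabla u_e)=-h&\text{in }\Om\times(0,T),\\[2pt]
w_t=g(v,w)&\text{in }\Om\times(0,T),\\[2pt]
\sigma_i\nabla u_i\cdot\nu=\sigma_e\nabla u_e\cdot\nu=0&\text{on }\partial\Om\times(0,T),\\[2pt]
(v,w)(\cdot,0)=(v_0,w_0)&\text{in }\Om.
\end{array}\right.
\end{equation}
Here $p$ is the density of ion channels, equal to $1$ in homogeneous tissue. The extracellular stimulus $h$ is the control.

The simplest kinetics have $m=1$ and
\begin{equation}\label{FN}
\Ion=bv(v-a)(v-1)+cw\quad\text{or}\quad \Ion=bv(v-a)(v-1)+cvw,\qquad g=\gamma(v-\beta w),
\end{equation}
with positive constants. These are the FitzHugh--Nagumo and Rogers--McCulloch models. Physiological models have several gates. We call a model \emph{conductance-based} if $\Ion$ is affine in $v$ and
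\begin{equation}\label{CB}
\partial_v\Ion>0\ \text{ for }w\in[0,1]^m,\qquad g_j=\alpha_j(v)(1-w_j)-\beta_j(v)w_j,\quad \alpha_j,\beta_j>0 .
\end{equation}
The prototype is the Hodgkin--Huxley model \cite{HH}, for which $m=3$.

Integrating the first two equations of \eqref{bi} over $\Om$ gives
\begin{equation}\label{charge}
\int_\Om h\,dx=0,\qquad \frac d{dt}\int_\Om v\,dx+\int_\Om p\,\Ion(v,w)\,dx=0 .
\end{equation}
Thus the stimulus must be balanced, and it has no direct effect on the mean voltage. The following hypotheses are in force throughout.

\begin{Assumption}\label{A1}
The domain $\Om$ is bounded, connected and smooth, and is scaled so that $|\Om|=1$. The tensors $\sigma_i,\sigma_e$ are smooth, symmetric and positive definite on $\overline\Om$, and $\sigma_i\nu$ is parallel to $\sigma_e\nu$ on $\partial\Om$. The functions $\Ion$ and $g$ are real analytic on $\R^{1+m}$. The density $p$ is positive, has mean $1$, and belongs to
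\[
V:=H^2_\nu(\Om)=\{u\in H^2(\Om):\ \sigma_e\nabla u\cdot\nu=0\text{ on }\partial\Om\}.
\]
\end{Assumption}

The condition on $\partial\Om$ holds for the usual axially symmetric tensors when the fibres are tangent to the boundary. No relation between $\sigma_i$ and $\sigma_e$ is assumed in the interior.

We write $X=(v,w)$, $F(X)=(-p\,\Ion,g)$ and $e_1=(1,0,\dots,0)$. The state space is $\X=V^{1+m}$, and solutions are taken in $C([0,T];\X)$. We set $H^3_\nu=H^3(\Om)\cap V$, and $L^2_0$ denotes the functions of mean zero in $L^2(\Om)$.

A \emph{control region} is a relatively open set $\Oo\subset\overline\Om\times(0,T)$, with sections $\om(t)=\{x:(x,t)\in\Oo\}$. A control is \emph{admissible} if it belongs to $H^1(0,T;L^2_0)$ and its support is a compact subset of $\Oo$.

Fix a \emph{trajectory} $\bar X=(\bar v,\bar w)$, that is, a solution of \eqref{bi} on $[0,T]$ with $h=0$. Put
\[
M(x,t)=F'(\bar X(x,t))=\begin{pmatrix}\ma&\mb^\top\\ \mc&D\end{pmatrix},\qquad \ma\in\R,\quad \mb,\mc\in\R^m,\quad D\in\R^{m\times m}.
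\]
The second identity in \eqref{charge} leads to the space
\[
\N=\{\Phi=(\varphi,\psi)\in C^1([0,T];\X):\ -\Phi_t=M^\top\Phi,\ \ \varphi\text{ is independent of }x\}.
\]
For $\Phi\in\N$ and $u\in\R$ we define the \emph{excess}
\[
\mathcal E_\Phi(x,t,u)=\Phi\cdot\big[F(\bar X+ue_1)-F(\bar X)-u\,\partial_vF(\bar X)\big](x,t).
\]
Our results involve four conditions.
\begin{enumerate}
\item[(C1)] $\bigcup_{0<t<T}\om(t)=\overline\Om$.
\item[(C2)] For each $x\in\overline\Om$, the ODE $z'=D(x,t)z+\mc(x,t)u(t)$ with scalar input $u$ is controllable on $[0,T]$. Equivalently, $-\psi'=D^\top\psi$ and $\mc\cdot\psi\equiv0$ imply $\psi=0$.
\item[(C3)] $\N=\{0\}$.
\item[(C4)] For each nonzero $\Phi\in\N$, the excess $\mathcal E_\Phi$ is positive at some point of $\Oo\times\R$.
\end{enumerate}
Condition (C1) allows the control to jump, to split, and to be switched off for most of the time. Condition (C2) concerns a single cell whose voltage is prescribed. Condition (C3) implies (C4).

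Our first main result settles the local problem with linear cost.

\begin{thm}\label{T1}
Let $T>0$, let $\bar X$ be a trajectory and let $\Oo$ be a control region.
\begin{enumerate}
\item[(i)] Conditions {\rm(C1), (C2), (C3)} hold if and only if there are $\eps_0,C>0$ with the following property. Whenever $\|X_0-\bar X(0)\|_\X\le\eps_0$, there is an admissible control such that the solution of \eqref{bi} starting from $X_0$ satisfies
\[
X(T)=\bar X(T),\qquad \|h\|_{H^1(0,T;L^2)}\le C\|X_0-\bar X(0)\|_\X .
\]
\item[(ii)] If {\rm(C1), (C2), (C4)} hold, then every $X_0$ in a neighbourhood of $\bar X(0)$ can be steered to $\bar X(T)$ by an admissible control.
\item[(iii)] If {\rm(C1)} fails, then the data that can be steered to $\bar X(T)$ by admissible controls of any size form a meagre subset of $\X$.
\end{enumerate}
\end{thm}

If $p\equiv1$ and $\bar X$ is a constant resting state, then $\N$ contains every solution of $-\Phi'=M^\top\Phi$ that is independent of $x$. So (C3) fails for the most important target, and part (ii) is needed. For the models \eqref{FN} it always applies.

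\begin{coro}\label{cor}
For the models \eqref{FN} and for every trajectory $\bar X$, local exact controllability to $\bar X$ holds if and only if {\rm(C1)} holds.
\end{coro}

We turn to global results. Let the \emph{electrodes} $\om_1,\dots,\om_J$ be nonempty relatively open sets, of any size, that cover $\overline\Om$. A \emph{switching control} is a control that is admissible for a region $\bigcup_k\om_{j(k)}\times(t_{k-1},t_k)$, for some finite partition $0=t_0<\dots<t_n=T$. Only one electrode is active at a time, and the order and the switching times are part of the control.

For a conductance-based model, let $X_*=(v_*,w_*)\in\R^{1+m}$ be a common zero of $\Ion$ and $g$. Let $M_*$ be the matrix $M$ at $X_*$ for $p=1$. Its block $D$ is $-\mathrm{diag}(d_j)$, where $d_j=(\alpha_j+\beta_j)(v_*)$. Let $\mathcal R(u)=F(X_*+ue_1)-uM_*e_1$, again for $p=1$.

\begin{Assumption}\label{A2}
\begin{enumerate}
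\item[a)] The eigenvalues of $M_*$ have negative real parts.
\item[b)] The rates $d_j$ are distinct, and the blocks of $M_*$ satisfy $\mb_j\mc_j\neq0$ for all $j$.
\item[c)] Either $p$ is not constant, or $\Phi\cdot\mathcal R\not\equiv0$ for each eigenvector $\Phi$ of $M_*^\top$ and $\Phi\cdot\mathcal R$ takes both signs for each real one.
\end{enumerate}
\end{Assumption}

\begin{thm}\label{T2}
\begin{enumerate}
\item[(i)] Consider one of the models \eqref{FN}. For every $T>0$, every trajectory $\bar X$ and every $X_0\in\X$, there is a switching control such that $X(T)=\bar X(T)$.
\item[(ii)] Consider a conductance-based model satisfying Assumption \ref{A2}. For every $X_0\in\X$ whose gates take values in $[0,1]$, there are $T>0$ and a switching control such that $X(T)=X_*$. This applies to the classical Hodgkin--Huxley model with any density $p$.
\end{enumerate}
\end{thm}

To prove these theorems we set $X=\bar X+Y$. In terms of the operators $\Aa$ and $B$ of Section \ref{S2}, the deviation $Y$ solves
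\begin{equation}\label{lin}
Y_t+\Aa Y=MY+G-(Bh)e_1,\qquad Y(0)=Y_0,
\end{equation}
with $G=F(\bar X+Y)-F(\bar X)-MY$. We first treat $G$ as a given source and show that \eqref{lin} is null controllable up to $\dim\N\le m+1$ linear conditions. We then meet these conditions using short pulses of finite amplitude.

\begin{rmq}
The controls in Theorem \ref{T1}(ii) cannot in general be small. Take the FitzHugh--Nagumo model with $p\equiv1$ and $\bar X=0$. If $X(T)=0$, testing \eqref{lin} with $\Phi\in\N$ gives
\[
\int_\Om X_0\cdot\Phi(0)\,dx+b\int_0^T\varphi(t)\int_\Om v^2(1+a-v)\,dx\,dt=0 .
\]
We can choose $\varphi>0$ on $[0,T]$ if $T$ is small, and for every $T$ if $M$ has real eigenvalues. Then no datum with $\int_\Om X_0\cdot\Phi(0)>0$, however small, can be brought to rest unless $v$ exceeds the threshold $1+a$ somewhere.
\end{rmq}

We now discuss related work. Cellular variables act as a memory term, and a fixed control does not give null controllability for heat equations with memory \cite{GI}. Moving controls were used to overcome such obstructions by Martin, Rosier and Rouchon \cite{MRR}. They were developed with Carleman inequalities in \cite{CSRZ,CSZZ}, under topological restrictions on the motion. For the linear heat equation with an analytic memory kernel, Wang, Zhang and Zuazua \cite{WZZ} characterized the measurable sets that give a two-sided observability inequality away from the initial time. Their use of time analyticity and compactness is the model for part of Section \ref{S311}.

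The closest result, and our starting point, is due to Kunisch and Souza \cite{KS}. They proved local exact controllability to trajectories for the one-dimensional monodomain reduction of \eqref{bi} with the kinetics \eqref{FN}. Their control sweeps the interval and need not have mean zero. They present the bidomain system with several cellular variables as the reference model, and they suggest consecutively activated arrays as the realistic form of a moving control. For the bidomain system itself, Bendahmane and Chaves-Silva \cite{BCS} describe null and approximate controllability as open, even with two controls and no cellular variables. Termination of re-entry waves has been studied by optimal control \cite{NKP}.

The passage from \cite{KS} to \eqref{bi} raises three difficulties.
\begin{itemize}
\item \emph{Unequal anisotropy.} The diffusion operator is nonlocal. In place of a parabolic Carleman inequality we use two elliptic ones at complex times, and we absorb the time derivative by Cauchy's estimate.
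\item \emph{Several cellular variables and arbitrary motion.} We do not use a weight that follows the control. We integrate the cell equations from a later time and remove the resulting remainder by compactness. Sources are handled by a variant of the method of Liu, Takahashi and Tucsnak \cite{LTT} in which the control anticipates the source.
\item \emph{Charge conservation.} The linearization need not be controllable. We recover the missing directions with needle variations, as in Pontryagin's maximum principle. The global results use fast oscillations in the spirit of Agrachev and Sarychev \cite{AS}. Assumption \ref{A2}\,c) is a form of Brammer's condition \cite{Br}.
\end{itemize}
Unlike \cite{KS}, we take $v_0\in H^2_\nu$ and we do not allow a prescribed background stimulus, since we need the trajectory to be analytic in time. We do not treat tensors that violate the boundary condition in Assumption \ref{A1}.

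Section \ref{S2} collects the tools. Section \ref{S3} treats the linear system and then proves Theorems \ref{T1} and \ref{T2}. Appendix \ref{App} checks Assumption \ref{A2} for the Hodgkin--Huxley model.

\section{Preliminaries}\label{S2}

This section introduces the bidomain operator, a Carleman inequality, and the regularity of trajectories. The symbol $\|\cdot\|$ denotes the $L^2(\Om)$ norm.

\subsection{The bidomain operator}

Let $A_i=-\nabla\cdot(\sigma_i\nabla)$ and $A_e=-\nabla\cdot(\sigma_e\nabla)$. By Assumption \ref{A1}, the Neumann operators $A_i$, $A_e$ and $A_i+A_e$ have the same domain $V$. Each is an isomorphism from $V\cap L^2_0$ onto $L^2_0$, and from $H^3_\nu\cap L^2_0$ onto $H^1\cap L^2_0$. Following \cite{BCP}, we set
\[
B=A_i(A_i+A_e)^{-1},\qquad A=BA_e,\qquad \Aa=\mathrm{diag}(A,0,\dots,0).
\]
On $L^2_0$ we have $A=(A_i^{-1}+A_e^{-1})^{-1}$. Hence $A$ is self-adjoint and nonnegative with domain $V$, and its kernel consists of the constants. Moreover $D(A^{1/2})=H^1(\Om)$ and $D(A^{3/2})=H^3_\nu$. The embeddings $V\subset L^2\subset V'$ are compact, and $e^{-zA}$ is a holomorphic semigroup on each of these spaces for $\mathrm{Re}\,z>0$.

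The first two equations of \eqref{bi} give $A_iu_i+A_eu_e=h$, and so $A_iu_i=Av+Bh$. Thus \eqref{bi} is equivalent to
\begin{equation}\label{abs}
X_t+\Aa X=F(X)-(Bh)e_1 .
\end{equation}
For $\varphi\in L^2$ put $\varphi_e=-B^*\varphi$ and $\varphi_i=\varphi+\varphi_e$. The map $\varphi\mapsto\varphi_e$ is bounded on $L^2$ and on $V$, and
\begin{equation}\label{ie}
A_i\varphi_i=-A_e\varphi_e=A\varphi .
\end{equation}

Since $N\le3$, the space $V\subset C(\overline\Om)$ is a Banach algebra, stable under composition with smooth functions. It acts by multiplication on $L^2$ and $V'$. Its smooth elements are uniformly dense in $C(\overline\Om)$. It follows that every finite open cover of $\overline\Om$ has a subordinate smooth partition of unity $(\chi_j)$ with $\chi_j\in V$.

We shall also use the following shift. If $\Theta\in C_c^\infty(\Oo\cap(\Om\times(0,T)))$ and $\eta=A_i\Theta$, then $h_\eta=-(A_i+A_e)\Theta_t-A_e\eta$ is admissible and $Bh_\eta=-\eta_t-A\eta$. Hence $X$ solves \eqref{abs} with control $h_\eta+h$ exactly when $\tilde X=X-\eta e_1$ solves
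\begin{equation}\label{shift}
\tilde X_t+\Aa\tilde X=F(\tilde X+\eta e_1)-(Bh)e_1 .
\end{equation}

\subsection{Carleman and interpolation inequalities}

\begin{lemma}\label{Lcarl}
For each ball $\mathcal B\Subset\Om$ there are $\alpha\in C^2(\overline\Om)$ and $C,\tau_0>0$ such that, for $\tau\ge\tau_0$, $u\in V$ and $L\in\{A_i,A_e\}$,
\[
\|e^{-\tau\alpha}u\|\le C\tau^{-3/2}\|e^{-\tau\alpha}Lu\|+C\|e^{-\tau\alpha}u\|_{L^2(\mathcal B)} .
\]
The inequality is unchanged if a constant is added to $\alpha$.
\end{lemma}

\begin{proof}
Let $r(t)=1/(t(1-t))$. The Carleman inequality of Fursikov and Imanuvilov \cite[Chapter I, Lemma 1.2]{FI} states that, under the conormal boundary condition and for large $s$,
\[
\int_0^1\!\!\int_\Om(sr)^3e^{-2sr\alpha}|y|^2\le C\int_0^1\!\!\int_\Om e^{-2sr\alpha}|y_t+Ly|^2+C\int_0^1\!\!\int_{\mathcal B}(sr)^3e^{-2sr\alpha}|y|^2 .
\]
Here $\alpha=e^{2\lambda\|\eta_0\|_\infty}-e^{\lambda\eta_0}>0$, the function $\eta_0$ depends only on $\Om$ and $\mathcal B$, and $\lambda$ is any large number. So one weight serves for both operators. Take $y(x,t)=u(x)$. By Laplace's method, $\int_0^1r^ke^{-2sr\alpha}dt$ is comparable to $s^{-1/2}e^{-8s\alpha}$ for $k=0,3$, uniformly in $x$. This gives the claim with $\tau=4s$.
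\end{proof}

For an interval $I$ and a Hilbert space $H$, we norm $H^1_0(I;H)$ by the $L^2$ norm of the derivative. Then
\begin{equation}\label{Hm1}
\|P'\|_{H^{-1}(I;H)}=\min_{c\in H}\|P-c\|_{L^2(I;H)} .
\end{equation}

\begin{lemma}\label{Lint}
There are universal constants $C$ and $\theta\in(0,1/2)$ such that, if $u$ is holomorphic in $|z-s|<2r$ with values in $H$ and $\|u\|_H\le K$ there, then
\[
\max_{|z-s|\le r}\|u(z)\|_H\le C\big(r^{-3/2}\|u\|_{H^{-1}(s-r,s+r;H)}\big)^{2\theta}K^{1-2\theta}.
\]
\end{lemma}

\begin{proof}
We may take $s=0$, $r=1$ and $K=1$. Let $P$ be the primitive of $u$ with mean zero on $(-1,1)$. It is bounded by a universal constant in $|z|<2$. By \eqref{Hm1} and interpolation, $\|P\|_{L^\infty(-1,1;H)}\le C\|u\|_{H^{-1}}^{1/2}$. The two-constants theorem bounds $P$ on $|z|\le3/2$ by a fixed positive power of this quantity. Cauchy's estimate concludes the proof.
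\end{proof}

\subsection{Regular trajectories}

The map $F:\X\to\X$ is real analytic, and its derivatives of each order are bounded on bounded sets. This follows from the algebra property, the chain rule and Cauchy's estimates for $\Ion$ and $g$. For admissible $h$, integration by parts in time shows that $\int_0^te^{-(t-s)A}Bh(s)\,ds$ lies in $C([0,T];V)$, with norm at most $C\|h\|_{H^1(0,T;L^2)}$. Hence \eqref{abs} is locally well posed in $\X$, with locally Lipschitz dependence on $(X_0,h)$.

\begin{lemma}\label{Lan}
\begin{enumerate}
\item[a)] Every trajectory is real analytic from $(0,T)$ into $\X$, and $\bar v(t)\in H^3_\nu$ for $0<t<T$.
\item[b)] Let $M$ be holomorphic, with entries in $V$, near a closed disc $\mathbb D$ centred on $\R$. Let $\Phi=(\varphi,\psi)$ solve $\Phi_s+\Aa\Phi=M^\top\Phi$ for $s\ge s'$, where $s'\in\mathbb D\cap\R$. Then $\Phi$ extends holomorphically to the points $z\in\mathbb D\setminus\{s'\}$ with $|\arg(z-s')|\le\pi/6$. There, with $C$ independent of $s'$,
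\[
\|\Phi(z)\|_{\X'}+|z-s'|\,\|\varphi(z)\|\le C\|\Phi(s')\|_{\X'},\qquad
\|\Phi(z)\|+|z-s'|\,\|\varphi(z)\|_V\le C\|\Phi(s')\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Solutions of a semilinear equation with a sectorial operator and an analytic nonlinearity are analytic for $t>0$; see \cite[Corollary 3.4.6]{He}. Then $A\bar v=-\bar v_t-p\,\Ion(\bar X)\in V$, which completes a). For b), solve Duhamel's equation by Picard iteration along segments issuing from $s'$, in the sector of half-angle $\pi/3$ and in a slightly larger disc. This bounds $\Phi$ in $\X'$ and in $L^2$. Cauchy's estimate bounds $\varphi_z$ in the smaller sector, and the equation then bounds $A\varphi$.
\end{proof}

\section{Exact controllability to trajectories of the bidomain equations}\label{S3}

We treat in turn the linear system, the local nonlinear problem and the global problem.

\subsection{Controllability for the linear bidomain model}

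Here we assume (C1) and (C2). By (C2), an element $\Phi$ of $\N$ is determined by its component $\varphi$. In turn, $\varphi$ is determined by $\Phi(x_0,0)$ for any fixed $x_0$. Hence $\dim\N\le m+1$.

By (C1) there are relatively open sets $\om_1,\dots,\om_J$ covering $\overline\Om$, and open intervals $I_j$, with $\overline{\om_j\times I_j}\subset\Oo$. Let $T^*=\sup\{t:\om(t)\ne\emptyset\}$. Choose a ball $\om_0\Subset\Om$, a time $T_1<T^*$ and $\delta\in(0,1)$ such that
\[
\overline{\om_0}\times[T_1-2\delta,T_1]\subset\Oo,\qquad T_1-2\delta>\max_j\sup I_j .
\]
We can take $T_1$ as close to $T^*$ as we wish, and then $\delta$ as small as we wish. We shall steer the system to the trajectory at time $T_1$, after which no control is needed.

\subsubsection{Observability inequality}\label{S311}

In this subsection we use the reversed time $s=T_1-t$, also for the intervals $I_j$. Thus $\overline{I_j}\subset(2\delta,S)$ for some $S<T_1$. We take $\delta$ so small that $M$ is holomorphic near the disc $|s|\le2\delta$. For $0\le s_0\le\delta/2$ the adjoint system is
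\begin{equation}\label{adj}
\left\{\begin{array}{l}
\varphi_s+A\varphi=\ma\varphi+\mc\cdot\psi,\\[2pt]
\psi_s=\mb\varphi+D^\top\psi,
\end{array}\right.\qquad s_0<s<T_1,\qquad \Phi(s_0)\in\X' .
\end{equation}
Put $I_0=(s_0,2\delta)$. Let $\mathcal H(s_0)$ be the Hilbert space of controls in $H^1(0,T;L^2_0)$ supported in $\bigcup_{j=0}^J\overline{\om_j\times I_j}$. The observation is the seminorm
\[
[\Phi]_{s_0}=\sup\Big\{\Big|\iint h\,\varphi_e\,dx\,ds\Big|:\ \|h\|_{\mathcal H(s_0)}\le1\Big\}.
\]
It is finite, because $\|h(s)\|\le C(s-s_0)^{1/2}$ and $\|\varphi(s)\|\le C_\Phi/(s-s_0)$. Elements of $\N$ solve \eqref{adj} with $\varphi_e=0$, so their observation vanishes.

The first estimate uses only the electrode $\om_0$ and has a remainder.

\begin{propo}\label{P1}
If $\delta$ is small enough, there is $C$, independent of $s_0$, such that every solution of \eqref{adj} satisfies
\[
\|\Phi(s)\|_{\X'}\le Ce^{C/(s-s_0)^2}\big([\Phi]_{s_0}+\|\Phi(\delta)\|_{\X'}\big),\qquad s_0<s\le T_1 .
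\]
\end{propo}

\begin{proof}
Write $\mathsf O=[\Phi]_{s_0}+\|\Phi(\delta)\|_{\X'}$. For $s\ge\delta$ the claim follows from well-posedness.

\emph{Step 1. Reduction to $\psi(\delta)=0$.}
For solutions starting at $s=-\delta$ with $\varphi(-\delta)=0$, the map $\psi(-\delta)\mapsto\psi(\delta)$ equals $\mathrm{Id}+O(\delta)$ on $(V')^m$. For small $\delta$ there is therefore such a solution $\Phi^1$ with $\psi^1(\delta)=\psi(\delta)$. By Lemma \ref{Lan},
\[
\sup_s\|\Phi^1(s)\|_{\X'}+[\Phi^1]_{s_0}\le C\|\psi(\delta)\|_{V'} .
\]
Subtracting $\Phi^1$, we may assume that $\psi(\delta)=0$. The second equation of \eqref{adj} then gives $\psi(s)\in L^2$ and
\begin{equation}\label{volt}
|\psi(x,s)|\le C\int_s^\delta|\varphi(x,s')|\,ds',\qquad s_0<s\le\delta .
\end{equation}

\emph{Step 2. Both potentials are observed on $\om_0$.}
Add the same function of time to $\varphi_i$ and $\varphi_e$ so that $\varphi_e$ has mean zero on $\om_0$. This does not affect \eqref{ie}. The definition of the observation gives $\|\varphi_e\|_{H^{-1}(I_0;L^2(\om_0))}\le C\mathsf O$. Take $\chi\in C_c^\infty(\om_0)$ equal to $1$ on a ball $\mathcal B$. By \eqref{ie}, $\|\chi A\varphi\|_{H^{-1}(I_0;V')}\le C\mathsf O$.

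Let $W(s)$ be a fundamental matrix of $W_s=M^\top W$, with entries in $V$, and let $P=W^{-1}\chi\Phi$. Then $P_s=-W^{-1}e_1\,\chi A\varphi$ is bounded by $C\mathsf O$ in $H^{-1}(I_0;\X')$. Also $\|P(s)\|_{\X'}\le C\mathsf O$ on $(\delta,2\delta)$. By \eqref{Hm1}, $\|P\|_{L^2(I_0;\X')}\le C\mathsf O$. Hence $Q=(\chi\varphi_i,\chi\varphi_e)$ satisfies
\begin{equation}\label{Qweak}
\|Q\|_{H^{-1}(I_0;V')}\le C\mathsf O .
\end{equation}

\emph{Step 3. Complex times.}
Let $\theta$ be as in Lemma \ref{Lint} and fix $q\in(0,1)$ with $q^2>1-\theta$. Add a constant to the weight of Lemma \ref{Lcarl} so that its extreme values satisfy
\begin{equation}\label{wt}
0<(1-\theta)q^{-2}\alpha_{\max}<\alpha_{\min}.
\end{equation}
For $0<\eps\le\delta-s_0$ put
\[
s=s_0+\eps,\qquad r=(1-q)\eps/4,\qquad \mathsf m=\|\Phi(s_0+q\eps)\| .
\]
Lemma \ref{Lan}, with vertex $s_0+q\eps$, gives $\|\Phi(z)\|\le C\mathsf m$ and $\|Q(z)\|_V\le C\mathsf m/\eps$ for $|z-s|\le2r$. We apply Lemma \ref{Lint} in $V'$ and use \eqref{Qweak} and $\|Q\|^2\le\|Q\|_{V'}\|Q\|_V$. This yields
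\begin{equation}\label{Qstrong}
\|Q(z)\|\le C\eps^{-2}\mathsf O^\theta\mathsf m^{1-\theta},\qquad |z-s|\le r .
\end{equation}

\emph{Step 4. Absorbing the time derivative.}
Write $\|u\|_\tau=\|e^{-\tau\alpha}u\|$. Apply Lemma \ref{Lcarl} to $\varphi_i(z)$ and to $\varphi_e(z)$. By \eqref{ie} and \eqref{adj},
\[
\|\varphi(z)\|_\tau\le C\tau^{-3/2}\big(\|\varphi_z(z)\|_\tau+\|\Phi(z)\|_\tau\big)+Ce^{-\tau\alpha_{\min}}\|Q(z)\| .
\]
Let $f(\varrho)=\max_{|z-s|\le\varrho}\|\varphi(z)\|_\tau$, and suppose that $|z-s|\le\varrho$ and $\varrho+\ell\le r$. Integrating the equation for $\psi$ along $[s,z]$ gives $\|\psi(z)\|_\tau\le C\|\psi(s)\|_\tau+Cf(\varrho)$. Cauchy's estimate gives $\|\varphi_z(z)\|_\tau\le f(\varrho+\ell)/\ell$.

Choose $\ell=C_1\tau^{-3/2}$ with $C_1$ large and fixed. For large $\tau$ we obtain
\[
f(\varrho)\le\tfrac12f(\varrho+\ell)+C\tau^{-3/2}\|\psi(s)\|_\tau+Ce^{-\tau\alpha_{\min}}\max_{|z-s|\le r}\|Q(z)\| .
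\]
We iterate this $\lfloor r/\ell\rfloor$ times, starting from $\varrho=0$. Since $f(r)\le C\mathsf m$, estimate \eqref{Qstrong} gives, for some $c_0>0$,
\begin{equation}\label{key}
\|\varphi(s)\|_\tau\le Ce^{-c_0\eps\tau^{3/2}}\mathsf m+C\tau^{-3/2}\|\psi(s)\|_\tau+Ce^{-\tau\alpha_{\min}}\eps^{-2}\mathsf O^\theta\mathsf m^{1-\theta}.
\end{equation}

\emph{Step 5. Conclusion.}
Take $\tau=\Lambda/\eps^2$ with $\Lambda$ large, and set
\[
\mathsf M=\sup_{0<\eps\le\delta-s_0}\|\varphi(s_0+\eps)\|_{\Lambda/\eps^2}.
\]
This is finite by Lemma \ref{Lan}. The weight $e^{-\Lambda\alpha/\eps^2}$ increases with $\eps$, so \eqref{volt} gives $\|\psi(s_0+\eps)\|_{\Lambda/\eps^2}\le C\mathsf M$. In particular $\mathsf m\le Ce^{\Lambda\alpha_{\max}/(q\eps)^2}\mathsf M$. Insert these bounds in \eqref{key}. By \eqref{wt}, the coefficient of the last term is bounded uniformly in $\eps$. We find
\[
\mathsf M\le C\Big(\sup_{0<\eps\le1}e^{-(c_0\Lambda^{3/2}-\Lambda\alpha_{\max}q^{-2})/\eps^2}+\Lambda^{-3/2}\Big)\mathsf M+C\,\mathsf O^\theta\mathsf M^{1-\theta},
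\]
with $C$ independent of $\Lambda$. For $\Lambda$ large the first term is at most $\mathsf M/2$. Therefore $\mathsf M\le C\mathsf O$, which proves the proposition.
\end{proof}

The other electrodes remove the remainder.

\begin{thm}\label{T3}
There is $C$, independent of $s_0\in[0,\delta/2]$, with the following property. For every solution of \eqref{adj} there is $\Phi^\sharp\in\N$ such that
\[
\|(\Phi-\Phi^\sharp)(s)\|_{\X'}\le Ce^{C/(s-s_0)^2}[\Phi]_{s_0},\qquad s_0<s\le T_1 .
\]
\end{thm}

\begin{proof}
We begin by reconstructing $\psi(\delta)$. Let $E_s=D^\top E$ with $E(\delta)=\mathrm{Id}$. The two equations of \eqref{adj} give
\[
\mc^\top E(s)\psi(\delta)=A\varphi+\varphi_s-\ma\varphi-\mc^\top E(s)\int_\delta^sE^{-1}\mb\,\varphi\,ds' .
\]
For $1\le j\le J$ choose a nonzero $\vartheta_j\in C_c^\infty(I_j)$ with $\vartheta_j\ge0$. By (C2) and analyticity in time, the Gramian
\[
\Gamma_j=\int\vartheta_jE^\top\mc\,\mc^\top E\,ds
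\]
is invertible at every point of $\overline\Om$. Hence $\Gamma_j^{-1}$ has entries in $V$. Let $(\chi_j)$ be a partition of unity in $V$ subordinate to $(\om_j)$. Multiply the identity above by $\chi_j\vartheta_j\Gamma_j^{-1}E^\top\mc$, integrate in $s$ and sum over $j$. After integrating the term $\varphi_s$ by parts, we obtain
\begin{equation}\label{rec}
\psi(\delta)=\sum_{j=1}^J\chi_j\Gamma_j^{-1}\int\vartheta_jE^\top\mc\,A\varphi\,ds+\int_\delta^SK(s)\varphi(s)\,ds,
\end{equation}
where $K\in C([\delta,S];V^m)$ does not depend on $\Phi$.

By \eqref{ie}, pairing the sum in \eqref{rec} with $u\in V^m$ gives $\iint h\varphi_e$ for the control
\[
h=-\sum_{j=1}^JA_e\big(\chi_j\vartheta_j\mc^\top E\,\Gamma_j^{-1}u\big)\in\mathcal H(\delta/2).
\]
So the sum has norm at most $C[\Phi]_{\delta/2}$ in $(V')^m$.

We now claim that solutions on $[\delta/2,T_1]$ satisfy
\begin{equation}\label{dist}
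\min_{\Phi^\sharp\in\N}\|(\Phi-\Phi^\sharp)(\delta)\|_{\X'}\le C[\Phi]_{\delta/2}.
\end{equation}
If not, after subtracting elements of $\N$, there are solutions $\Phi_n$ with $[\Phi_n]_{\delta/2}\to0$ for which both the minimum and $\|\Phi_n(\delta)\|_{\X'}$ equal $1$. By Proposition \ref{P1}, $\Phi_n(3\delta/4)$ is bounded in $\X'$. By Lemma \ref{Lan}, $\varphi_n$ is then bounded in $C^1([\delta,S];L^2)$. A subsequence therefore converges in $C([\delta,S];V')$. By \eqref{rec}, $\Phi_n(\delta)$ converges strongly in $\X'$.

Let $\Phi$ be the solution that starts from this limit at $s=\delta$. Its potential $\varphi_e(s)$ is constant on $\om_j$ for $s\in I_j$. By analyticity this holds for all $s\in(\delta,T_1)$. Since the $\om_j$ cover the connected set $\Om$, the function $\varphi_e(s)$ is constant on $\Om$. Thus $A\varphi=0$, and $\varphi$ is independent of $x$.

Formula \eqref{rec} now shows that $\psi(\delta)\in V^m$. So $\Phi$ solves the ODE $\Phi_s=M^\top\Phi$ in $\X$, and it extends to the whole time interval. By analyticity $\varphi$ remains independent of $x$. Hence $\Phi\in\N$, which contradicts the choice of $\Phi_n$. This proves \eqref{dist}.

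Finally, $[\Phi]_{\delta/2}\le[\Phi]_{s_0}$. The theorem follows by applying Proposition \ref{P1} to $\Phi-\Phi^\sharp$.
\end{proof}

\subsubsection{Null controllability}

We return to the time $t$. Define $\mathcal L(Y_0,G)\in\N^*$ by
\[
\mathcal L(Y_0,G)(\Phi)=\langle Y_0,\Phi(0)\rangle+\int_0^{T_1}\langle G,\Phi\rangle\,dt .
\]
Fix a linear map $\Pi:\N^*\to\X$ such that $\mathcal L(\Pi n,0)=n$ for all $n$. For $k\ge0$ and a large constant $\kappa$ set
\[
t_k=T_1-\tfrac\delta2(3/4)^{k/2},\qquad \rho_k=\exp\big(\kappa(4/3)^k\big),
\]
and let $t_{-1}=0$. Let $\rho$ be the function equal to $\rho_k$ on $[t_{k-1},t_k)$. We use the Banach spaces
\[
\mathcal Y=\{Y\in C([0,T_1];\X):\ \rho^{3/2}Y\text{ is bounded}\},\qquad \mathcal G=\{G:\ \rho^3G\in L^1(0,T_1;\X)\},
\]
with their weighted norms. Every $Y\in\mathcal Y$ vanishes at $T_1$.

\begin{propo}\label{P2}
If $\kappa$ is large enough, there is a bounded linear map $(Y_0,G)\mapsto(Y,h)$ from $\X\times\mathcal G$ to $\mathcal Y\times\mathcal H(0)$ such that $Y$ solves the equation in \eqref{lin} on $(0,T_1)$ with
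\[
Y(0)=Y_0-\Pi\mathcal L(Y_0,G).
\]
\end{propo}

\begin{proof}
First suppose that $G$ vanishes after $t_k$ and that $\mathcal L(Y_0,G)=0$. Let $s_0=T_1-t_{k+1}$. For $h\in\mathcal H(s_0)$, solutions of \eqref{lin} and \eqref{adj} satisfy
\begin{equation}\label{dual}
\langle Y(t_{k+1}),\Phi(t_{k+1})\rangle=\langle Y_0,\Phi(0)\rangle+\int_0^{t_k}\langle G,\Phi\rangle\,dt+\iint h\,\varphi_e .
\end{equation}
The sum of the first two terms on the right is unchanged when an element of $\N$ is subtracted from $\Phi$. By Theorem \ref{T3}, it is at most
\[
Ce^{C/(t_{k+1}-t_k)^2}\big(\|Y_0\|_\X+\|G\|_{L^1}\big)[\Phi]_{s_0}.
\]
The Riesz theorem gives a control of minimal norm, linear in the data, for which the right side of \eqref{dual} vanishes for every $\Phi$. Then $Y=0$ from $t_{k+1}$ on. The norms of $h$, and of $Y$ in $C([0,T_1];\X)$, satisfy the same bound.

In general, let $G_k$ be the restriction of $G$ to $[t_{k-1},t_k)$, extended by zero. For $k\ge1$, apply the construction above to the source $G_k$ and the datum $-\Pi\mathcal L(0,G_k)$. For $k=0$ use the datum $Y_0-\Pi\mathcal L(Y_0,G_0)$. Put $a_k=\|G_k\|_{L^1}$ for $k\ge1$ and $a_0=\|G_0\|_{L^1}+\|Y_0\|_\X$. If $\kappa$ is large, the resulting pairs $(Y^k,h^k)$ have norm at most $\rho_ka_k$.

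Let $(Y,h)$ be their sum. On $[t_{k-1},t_k)$ with $k\ge1$, only the terms $Y^l$ with $l\ge k-1$ are nonzero. Since $\rho_{k-1}^2=\rho_k^{3/2}$, on this interval
\[
\|Y(t)\|_\X\le\sum_{l\ge k-1}\rho_la_l\le\rho_k^{-3/2}\sum_l\rho_l^3a_l .
\]
The bounds for $Y$ on $[0,t_0)$ and for $h$ are immediate.
\end{proof}

\subsection{Controllability for the nonlinear bidomain model}

The shifts in \eqref{shift} must have the form $A_i\Theta$. The next lemma shows that they are rich enough.

\begin{lemma}\label{Lneedle}
Let $\mathcal E$ be continuous on $\overline\Om\times\R$, with $|\mathcal E(x,u)|\le Cu^2$ for $|u|\le1$. Suppose that $\mathcal E(x_0,u_0)>0$, and let $\mathcal B\Subset\Om$ be a ball centred at $x_0$. Then there is $\Theta\in C_c^\infty(\mathcal B)$ such that $\int_\Om\mathcal E(x,A_i\Theta(x))\,dx>0$.
\end{lemma}

\begin{proof}
Choose $\phi\in C_c^\infty(\R^N)$ with $c_0:=\int\mathcal E(x_0,\phi(y))\,dy>0$, and let $\phi_r(x)=\phi((x-x_0)/r)$. Solve $-\nabla\cdot(\sigma_i\nabla\Theta_r)=\phi_r$ in $\mathcal B$ with zero Dirichlet data. Put $\Theta=\chi\Theta_r$, where $\chi\in C_c^\infty(\mathcal B)$ equals $1$ near $x_0$. Then $A_i\Theta=\phi_r+[A_i,\chi]\Theta_r$, and for small $r$ the two terms have disjoint supports. The Green function is smooth off the diagonal, so the second term is $O(r^N)$ uniformly. The integral therefore equals $r^N(c_0+o(1))+O(r^{2N})$.
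\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. Sufficiency in (i).}
For $\eta\in C([0,T_1];V)$ put
\[
N_\eta(Y)=F(\bar X+Y+\eta e_1)-F(\bar X)-MY .
\]
Let $\mathcal S(Y_0,G)$ be the state given by Proposition \ref{P2}. Since $\rho^3=(\rho^{3/2})^2$, on the unit ball of $\mathcal Y$ we have
\[
\|N_0(Y)-N_0(Y')\|_{\mathcal G}\le C(\|Y\|_{\mathcal Y}+\|Y'\|_{\mathcal Y})\|Y-Y'\|_{\mathcal Y}.
\]
For small $Y_0$, the map $Y\mapsto\mathcal S(Y_0,N_0(Y))$ is thus a contraction on a ball of radius $C\|Y_0\|_\X$. Under (C3) we have $\mathcal L=0$, so the fixed point starts from $Y_0$. It vanishes at $T_1$, and its control has norm at most $C\|Y_0\|_\X$.

\emph{Step 2. Choice of pulses for (ii).}
We may assume $\N\ne\{0\}$. If $\Phi\in\N$ and $\zeta=A_i\Theta$, then
\[
\int_\Om\Phi\cdot\partial_vF(\bar X)\,\zeta\,dx=-\varphi'(t)\int_\Om\zeta\,dx=0 .
\]
By (C4) and Lemma \ref{Lneedle}, for each nonzero $\Phi\in\N$ there are a time $\tau$ and $\Theta\in C_c^\infty(\om(\tau)\cap\Om)$ such that the linear form
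\[
\mu(\Psi)=\int_0^1\big\langle F(\bar X(\tau)+f(s)\zeta e_1)-F(\bar X(\tau)),\Psi(\tau)\big\rangle\,ds,\qquad\Psi\in\N,
\]
is positive at $\Phi$. Here $f\in C_c^\infty(0,1)$ takes values in $[0,1]$ and is close to $1$ in $L^1$.

By compactness of the unit sphere of $\N$, finitely many such forms $\mu_1,\dots,\mu_n$ satisfy $\max_k\mu_k(\Phi)>0$ for all $\Phi\neq0$. After a small perturbation their times $\tau_k$ are distinct. The convex cone generated by the $\mu_k$ is all of $\N^*$. Hence the map $\xi\mapsto\sum_k\xi_k\mu_k$ has a linear right inverse $\mathcal P$, and it vanishes at some $\xi^0\in(0,\infty)^n$. Fix a closed ball $\mathcal K\subset\N^*$ centred at $0$ such that $\xi^0+\mathcal P\mathcal K\subset(0,\infty)^n$. We choose $T_1$ and $\delta$ so that $T_1-2\delta>\max_k\tau_k$.

\emph{Step 3. Proof of (ii).}
For $y\in\mathcal K$ put $\xi=\xi^0+\mathcal Py$ and
\[
\eta(t)=\sum_{k=1}^nf_k\Big(\frac{t-\tau_k}{\eps\xi_k}\Big)\zeta_k .
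\]
For small $\eps$ this shift is allowed in \eqref{shift}. It is bounded in $V$, and it is supported in a set of times of measure $O(\eps)$ on which $\rho=\rho_0$. Therefore $\|N_\eta(0)\|_{\mathcal G}\le C\eps$ and
\[
\|N_\eta(Y)-N_\eta(Y')\|_{\mathcal G}\le C(\eps+\|Y\|_{\mathcal Y}+\|Y'\|_{\mathcal Y})\|Y-Y'\|_{\mathcal Y}.
\]
If $\|Y_0\|_\X\le\eps^2$, the equation $Y=\mathcal S(Y_0,N_\eta(Y))$ has a unique solution in a ball of radius $C\eps$. This solution depends continuously on $y$. Uniformly in $y$ and $Y_0$, as $\eps\to0$,
\[
\mathcal L(Y_0,N_\eta(Y))=\mathcal L(0,N_\eta(0))+O(\eps^2)=\eps\sum_k\xi_k\mu_k+o(\eps)=\eps\,(y+o(1)).
\]
Fix a small $\eps$. By Brouwer's theorem the left side vanishes for some $y\in\mathcal K$, and then $Y(0)=Y_0$. By \eqref{shift}, $X=\bar X+Y+\eta e_1$ solves \eqref{bi} with an admissible control. It equals $\bar X$ from $T_1$ on.

\emph{Step 4. Proof of (iii).}
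If (C1) fails, each admissible control vanishes on $\mathcal B\times(0,T)$ for some ball $\mathcal B\Subset\Om$ in a fixed countable family. Fix $\mathcal B$ and $R\in\mathbb N$. Consider all solutions with $h=0$ on $\mathcal B\times(0,T)$, $X(T)=\bar X(T)$ and
\[
\|X\|_{C([0,T];\X)}+\|h\|_{H^1(0,T;L^2)}\le R .
\]
Their potentials, with $u_i$ normalized to have mean zero, are bounded in $C([0,T];V)$. Let $\chi\in C_c^\infty(\mathcal B)$ equal $1$ on a ball $\mathcal B'$. Multiplying \eqref{bi} by $\chi$ gives
\[
(\chi v)_t+A(\chi v)=-\chi p\,\Ion+[A_i,\chi]u_i-B\big([A_i,\chi]u_i+[A_e,\chi]u_e\big).
\]
The right side is bounded in $L^2(0,T;H^1)$. So $\chi v$ is bounded in $L^2(0,T;H^3)\cap H^1(0,T;H^1)$, and hence precompact in $L^2(0,T;H^2)$.

Now integrate $w_t=g(v,w)$ backward from $\bar w(T)$ in the algebra $H^2(\mathcal B')$. By Gronwall's lemma, $w_0|_{\mathcal B'}$ is a Lipschitz function of $v\in L^2(0,T;H^2(\mathcal B'))$ on our set of solutions. Thus $w_0|_{\mathcal B'}$ lies in a compact subset of $H^2(\mathcal B')^m$. The data with this property form a closed subset of $\X$ with empty interior. Taking the union over $\mathcal B$ and $R$ proves (iii).

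\emph{Step 5. Necessity in (i).}
Condition (C1) follows from (iii). Let $\Phi$ be either an element of $\N$ or $(0,\psi(t)\delta_x)$, where $\delta_x\in V'$ is a Dirac mass, $-\psi'=D(x,t)^\top\psi$ and $\mc(x,t)\cdot\psi\equiv0$. In both cases $\Phi$ solves the adjoint system with $\varphi_e=0$.

Fix $Z\in\X$ and steer $\bar X(0)+\eps Z$ to $\bar X(T)$ with a control of norm $O(\eps)$. Then $Y=O(\eps)$ in $C([0,T];\X)$. The duality identity \eqref{dual} on $[0,T]$ gives $\eps\langle Z,\Phi(0)\rangle=O(\eps^2)$. Hence $\Phi(0)=0$ and $\Phi=0$. This proves (C2) and (C3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity follows from Theorem \ref{T1}(iii). Conversely, (C2) holds because $m=1$ and $\mc=\gamma\neq0$. For both models,
\[
\mathcal E_\Phi=-b\,p(x)\varphi(t)\big[u^3+(3\bar v-1-a)u^2\big].
\]
If $\Phi\in\N$ is nonzero, then $\varphi$ is analytic and not identically zero. So the excess is a polynomial of degree three in $u$ at some point of $\Oo$, and (C4) holds.
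\end{proof}

\subsection{Global controllability with an array of electrodes}

In this subsection $\om_1,\dots,\om_J$ are the electrodes of Theorem \ref{T2}. By Lemma \ref{Lneedle} we can fix $\zeta=A_i\Theta$, with $\Theta\in C_c^\infty(\om_1\cap\Om)$, such that $\int_\Om p\,\zeta^3>0$.

\begin{lemma}\label{Lswitch}
Let $f(t,s)$ be smooth on $[0,T']\times\R$, $1$-periodic in $s$, and supported in $0<s<1/2$ modulo $1$. Let $X^\sharp\in C^\infty([0,T'];H^3_\nu\times V^m)$ satisfy
\[
X^\sharp_t+\Aa X^\sharp=\int_0^1F\big(X^\sharp+f(t,s)\zeta e_1\big)\,ds+\mathsf k\,e_1,\qquad\text{with }\int_\Om\mathsf k\,dx=0\ \text{ for all }t .
\]
Then switching controls on $(0,T')$ steer $X^\sharp(0)$ arbitrarily close to $X^\sharp(T')$ in $\X$.
\end{lemma}

\begin{proof}
The function $\mathsf k$ is smooth in time with values in $H^1\cap L^2_0$. So $\mathsf k=-AU$ with $U\in C^\infty([0,T'];H^3_\nu)$. Let $(\chi_j)$ be a smooth partition of unity in $V$ subordinate to $(\om_j)$. Let $\vartheta_1,\dots,\vartheta_J$ be smooth $1$-periodic functions of mean $1$, supported modulo $1$ in disjoint subintervals of $(1/2,1)$. For $\eps=T'/n$ put
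\[
\eta=f(t,t/\eps)\zeta,\qquad h=h_\eta+\sum_j\vartheta_j(t/\eps)A_e(\chi_jU).
\]
This is a switching control. By \eqref{shift}, the function $Z=X-\eta e_1-X^\sharp$ vanishes at $t=0$ and solves
\[
Z_t+\Aa Z=F(X^\sharp+\eta e_1+Z)-F(X^\sharp+\eta e_1)+r(t,t/\eps).
\]
Here $r(t,s)$ is smooth with values in $H^1\times V^m$, and it is periodic with mean zero in $s$. So the primitive of $r(t,t/\eps)$ is $O(\eps)$.

As operators from $H^1\times V^m$ to $\X$, the semigroup $e^{-t\Aa}$ is $O(t^{-1/2})$ and its derivative is $O(t^{-3/2})$. Split the Duhamel integral of $r$ at $t-\eps$ and integrate by parts in the earlier piece. This shows that it is $O(\eps^{1/2})$ in $\X$. By Gronwall's lemma, for small $\eps$ the solution exists on $[0,T']$ and $Z=O(\eps^{1/2})$. Finally, $\eta(T')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Letting the system evolve freely for a short time, we may assume that $v_0\in H^3_\nu$.

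\emph{Proof of (i).}
Let $T'=T/2$. Apply Corollary \ref{cor} on $[T',T]$, firing each electrode once. It then suffices to come close to $\bar X(T')$ at time $T'$. For $u\in H^3_\nu$ put
\[
v^\sharp=(1-t/T')v_0+(t/T')\bar v(T')+t(T'-t)u,\qquad w^\sharp_t=\gamma(v^\sharp-\beta w^\sharp),\quad w^\sharp(0)=w_0 .
\]
Then $w^\sharp(T')$ is a fixed element of $V$ plus a positive multiple of $u$. Since $H^3_\nu$ is dense in $V$, we can make $X^\sharp(T')$ as close to $\bar X(T')$ as we wish.

Choose smooth periodic functions $f_1,f_2$ with disjoint supports in $(0,1/2)$ modulo $1$, such that $\int_0^1f_l=0$, $\int_0^1f_l^2=1$ and $\int_0^1f_1^3=\int_0^1f_2^3=m_3\ne0$. Put
\[
f(t,s)=R\big(f_1(s)\cos\phi(t)-f_2(s)\sin\phi(t)\big).
\]
The average of $F$ in Lemma \ref{Lswitch} equals
\[
F(X^\sharp)-b\,p\big[R^2(3v^\sharp-1-a)\zeta^2+R^3m_3(\cos^3\phi-\sin^3\phi)\zeta^3\big]e_1 .
\]
So the equation of that lemma holds for some $\mathsf k$. The condition $\int_\Om\mathsf k=0$ takes the form
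\[
\cos^3\phi(t)-\sin^3\phi(t)=R^{-3}q_0(t)+R^{-1}q_1(t),
\]
where $q_0,q_1$ are smooth and independent of $R$ and $\phi$. The function $\cos^3-\sin^3$ is a diffeomorphism from $(0,\pi/2)$ onto $(-1,1)$. Hence a smooth solution $\phi$ exists for large $R$, and Lemma \ref{Lswitch} completes the proof.

\emph{Proof of (ii), Step 1. Local controllability at $X_*$.}
Fire the electrodes in turn on $J$ equal subintervals of $(0,T)$. Then (C1) holds. Condition (C2) follows from Assumption \ref{A2}\,b) and Kalman's criterion.

Suppose that $p$ is not constant and $\N\ne\{0\}$. The finite-dimensional space $\N$ is invariant under $\partial_t$, so its complexification contains an element $e^{-\lambda t}\Phi_0(x)$. By (C2) its first component is nonzero. Thus $\lambda$ is an eigenvalue of $M(x)$ for every $x$. Now
\[
\det(\lambda-M(x))=\lambda\prod_j(\lambda+d_j)+p(x)P_1(\lambda)
\]
for a polynomial $P_1$ independent of $x$. Both terms must vanish. Hence $M_*$ has an eigenvalue in $\{0,-d_1,\dots,-d_m\}$. This is excluded by a) and b), since $\det(-d_j-M_*)=-\mb_j\mc_j\prod_{l\ne j}(d_l-d_j)$. So (C3) holds.

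Suppose that $p\equiv1$. By (C2), the elements of $\N$ are independent of $x$, so they are the functions $e^{-tM_*^\top}\Phi_0$. If (C4) fails for every $T$, then by compactness the closed convex cone
\[
\mathcal C=\{\Phi_0\in\R^{1+m}:\ e^{-tM_*^\top}\Phi_0\cdot\mathcal R(u)\le0\ \text{ for all }t\ge0,\ u\in\R\}
\]
is nontrivial. It is invariant under $e^{-tM_*^\top}$ for $t\ge0$. The invariant subspace $\mathcal C\cap(-\mathcal C)$ is orthogonal to every $\mathcal R(u)$, so it is trivial by c). Thus $\mathcal C$ has a compact convex base. By Brouwer's theorem it contains an eigenvector of $e^{-tM_*^\top}$, which for small $t>0$ is an eigenvector of $M_*^\top$. This contradicts c). Hence (C4) holds for some $T$.

In both cases, Theorem \ref{T1} gives a neighbourhood of $X_*$ that switching controls steer to $X_*$.

\emph{Step 2. Balanced paths.}
Write $X^1\leadsto X^2$ if $X^2$ is a limit of states reachable from $X^1$ by switching controls. By continuous dependence this relation is transitive. It remains to show that $X_0\leadsto X_*$.

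Call a path \emph{balanced} if it solves $w_t=g(v,w)$ and the second identity in \eqref{charge}. By Lemma \ref{Lswitch} with $f=0$, each point of a smooth balanced path is related by $\leadsto$ to all later ones. We use paths of the form $v=v^0(t)+y(t)\phi(x)$, where $v^0$ and $\phi$ are given and $\int_\Om\phi=1$. Balance is then an ODE for $(y,w)\in\R\times V^m$. Its solutions are global, because the gates stay in $[0,1]$, $\Ion$ is affine in $v$, and $g$ is affine in $w$.

If $v^1,v^2\in H^3_\nu$ have the same mean, then $(v^1,w)\leadsto(v^2,w)$. Indeed, take $v^0=v^1+(t/\eps)(v^2-v^1)$, $\phi=1$ and $y(0)=0$. At time $\eps$ the state is $(v^2,w)+O(\eps)$. So we may redistribute the voltage freely, keeping its mean.

\emph{Step 3. Relaxing the gates on most of the tissue.}
Let $\phi\in C_c^\infty(\Om)$ be nonnegative, with integral $1$ and support of measure at most $\eps$. Redistribute the voltage to the form $v_*+y\phi$ and follow the balanced path of this form. Off the support of $\phi$ the voltage is $v_*$, so $w\to w_*$ there. Hence $\limsup_{t\to\infty}\|w-w_*\|_{L^1}\le C\eps$. Moreover
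\[
y'=-y\int_\Om p\,\partial_v\Ion(w)\,\phi\,dx-\int_\Om p\,\Ion(v_*,w)\,dx .
\]
By \eqref{CB} the first integral has a positive lower bound independent of $\eps$. The second is $O(\|w-w_*\|_{L^1})$. We therefore reach a state with $|y|+\|w-w_*\|_{L^1}\le C\eps$. Call its gates $w^0$.

\emph{Step 4. Convergence to rest.}
Redistribute the voltage to the constant $v_*+y$, restart the clock, and follow the balanced path with $\phi=1$. Since $g$ is affine in $w$,
\[
w_j(x,t)=W_j(t)+\big(w^0_j(x)-w_{*j}\big)\exp\Big(-\int_0^t(\alpha_j+\beta_j)(v_*+y)\,ds\Big),
\]
where $W'=g(v_*+y,W)$ and $W(0)=w_*$. As long as $|y|\le1$, the exponential is at most $e^{-c_0t}$ for some $c_0>0$. Since $p$ has mean $1$, during this time
\[
y'=-\Ion(v_*+y,W)+O(\eps e^{-c_0t}).
\]
Thus $(v_*+y,W)$ solves the single-cell system with a small, exponentially decaying forcing, and it starts within $O(\eps)$ of $X_*$. By Assumption \ref{A2}\,a), for small $\eps$ it stays near $X_*$ and converges to it. The formula for $w_j$ then shows that the path converges to $X_*$ in $\X$. Hence $X_0\leadsto X_*$.

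The assertion about the Hodgkin--Huxley model is verified in Appendix \ref{App}.
\end{proof}

\appendix
\section{The Hodgkin--Huxley model}\label{App}

With $v$ measured in mV from rest, the model of \cite{HH} is
\[
\Ion=120w_1^3w_2(v-115)+36w_3^4(v+12)+0.3(v-v_L),
\]
\[
\alpha_1=\frac{0.1(25-v)}{e^{(25-v)/10}-1},\qquad \alpha_2=0.07e^{-v/20},\qquad \alpha_3=\frac{0.01(10-v)}{e^{(10-v)/10}-1},
\]
\[
\beta_1=4e^{-v/18},\qquad \beta_2=\frac1{e^{(30-v)/10}+1},\qquad \beta_3=0.125e^{-v/80}.
\]
Here $v_L\approx10.6$ is chosen so that $v_*=0$. The rates are positive and real analytic on $\R$. The first component of $\mathcal R$ vanishes, because $\Ion$ is affine in $v$; we call the others $\mathcal R_1,\mathcal R_2,\mathcal R_3$. Direct evaluation gives $\ma\approx-0.6773$ and the following rounded values, where $r_j=\mathcal R_j(30)/\mc_j$.
\[
\begin{array}{c|ccccc}
j&w_{*j}&d_j&\mb_j&\mc_j&r_j\\ \hline
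1&0.0529&4.224&69.15&0.02636&14.1\\
2&0.5961&0.1174&2.047&-0.004107&41.0\\
3&0.3177&0.1832&-55.40&0.002807&16.5
\end{array}
\]
This gives Assumption \ref{A2}\,b). The characteristic polynomial of $M_*$ is approximately
\[
\lambda^4+5.201\lambda^3+2.696\lambda^2+1.130\lambda+0.106 .
\]
Its roots are $\lambda_1\approx-4.675$, $\lambda_2\approx-0.121$, and a pair close to $-0.203\pm0.383\,i$. This gives a). The formula for $\det(-d_j-M_*)$ in Step 1 above shows that $\lambda_1<-d_1$ and $-d_3<\lambda_2<-d_2$.

The eigenvector of $M_*^\top$ for an eigenvalue $\lambda$ is $\Phi=(1,\psi)$, with $\psi_j=\mb_j/(\lambda+d_j)$. As $u\to-\infty$, we have $\mathcal R_1(u)\sim-4w_{*1}e^{|u|/18}$, while $\mathcal R_2$ and $\mathcal R_3$ are $O(e^{|u|/20})$. Hence $\Phi\cdot\mathcal R\not\equiv0$. For real $\lambda$, its sign at $-\infty$ is that of $-\psi_1$, which is positive for $\lambda_1$ and negative for $\lambda_2$.

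It remains to find the opposite signs. Put $y_j=\mc_j\psi_j$. Then $\sum_jy_j=\lambda-\ma$ and $\Phi\cdot\mathcal R(30)=\sum_jr_jy_j$. For $\lambda_1$ we have $y\approx(-4.0,\,0.002,\,0.035)$, so $\Phi\cdot\mathcal R(30)<-50$. For $\lambda_2$ we have $0<y_1<0.46$, $y_2>0$ and $\lambda_2-\ma>0.49$. Therefore
\[
\Phi\cdot\mathcal R(30)=r_3(\lambda_2-\ma)+(r_1-r_3)y_1+(r_2-r_3)y_2>16\cdot0.49-3\cdot0.46>0 .
\]
This proves c).

\end{document}
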